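\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Entire nodal solutions to the pure critical exponent problem without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quasilinear critical problem
$$-\mathrm{div}\left(H(\nabla u)^{p-1}\nabla H(\nabla u)\right)=|u|^{p^*-2}u,\qquad u\in D^{1,p}(\R^N),$$
has a sign-changing solution for every smooth uniformly convex norm $H$, if $N\geq3$ and $1<p\leq N-1$. No symmetry is assumed or used. When the positive part of the nonlinearity is multiplied by a constant $a>0$, we obtain infinitely many sign-changing solutions for almost every $a$.
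\end{abstract}

\section{Introduction}

We look for sign-changing solutions to the problem
\begin{equation}\label{prob}
-\Delta_p^Hu=|u|^{p^*-2}u,\qquad u\in D^{1,p}(\R^N),
\end{equation}
where $1<p<N$, $p^*:=\frac{Np}{N-p}$ and $\Delta^H_pu:=\mathrm{div}(H(\nabla u)^{p-1}\nabla H(\nabla u))$. Here $H$ is a norm on $\R^N$ such that, away from the origin, $H^2$ is of class $\mathcal C^2$ and has a positive definite Hessian. The Euclidean norm gives the usual $p$-Laplacian.

The positive solutions are the same for every norm, in the following sense. Ciraolo, Figalli and Roncoroni \cite{cfr} proved that they are the translations and dilations of the bubble
$$U(x)=a_{N,p}\left(1+H_0(x)^{\frac p{p-1}}\right)^{-\frac{N-p}p},$$
where $H_0$ is the dual norm and $a_{N,p}>0$. The Euclidean case is due to \cite{cgs,dmms,s,v}; see also \cite{acg} for decomposition and stability results.

The constructions of sign-changing solutions that we know of concern the Euclidean norm, and all of them rest on its symmetries. For $p=2$, Ding \cite{di} used groups of M\"obius transformations. Del Pino, Musso, Pacard and Pistoia \cite{dmpp} placed negative bubbles at the vertices of a regular polygon around a positive one, and further configurations of polygons were found in \cite{mmw,mm}. For $p\neq2$ the first solutions are due to Clapp and Lopez Rios \cite{cl}. Following \cite{c}, they minimized the energy among functions that change sign under a group of rotations, and obtained $\lfloor N/4\rfloor$ solutions for $N\geq4$. With other groups, this method gives infinitely many solutions in those dimensions \cite{cv,ch}.

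These arguments are not available for a general norm, which may have no linear isometries other than $\pm\mathrm{id}$. This raises the question of whether entire nodal solutions are an accident of rotational invariance, or whether every critical problem of this kind has them. We prove the following result.

\begin{theorem}\label{thm:main}
Let $N\geq3$ and $1<p\leq N-1$. Then, for every norm $H$ as above, the problem \eqref{prob} has a sign-changing solution. Its energy is at most $C_{N,p}$ times the energy of $U$, where $C_{N,p}$ does not depend on $H$.
\end{theorem}

The proof does not use the oddness of the nonlinearity either. We take advantage of this by considering the family of problems
\begin{equation}\label{proba}
-\Delta_p^Hu=a\,(u^+)^{p^*-1}-(u^-)^{p^*-1},\qquad u\in D^{1,p}(\R^N),
\end{equation}
where $u^\pm:=\max\{\pm u,0\}$ and $a>0$.

\begin{theorem}\label{thm:many}
Let $N$, $p$ and $H$ be as in Theorem \ref{thm:main}. Then, for almost every $a>0$, the problem \eqref{proba} has a sequence $(u_k)$ of sign-changing solutions such that $\int(u_k^+)^{p^*}$ decreases strictly to $a^{-N/p}\int U^{p^*}$. In particular, no two of them are related by a translation and a dilation.
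\end{theorem}

As far as we know, these are the first existence results for entire nodal solutions to a pure critical problem that use no symmetry. They are new even for $p=2$. Their limits should also be stated. We do not treat the range $N-1<p<N$, and we do not know whether $a=1$ can belong to the exceptional set in Theorem \ref{thm:many}. Nor do we decide whether a solution can vanish on an open set, a question raised in \cite{cl} and settled under axial symmetry in \cite{me}.

The solutions come from a minimax argument. As in \cite{dmpp}, we consider one positive bubble and $\ell$ negative bubbles on a circle, but now the positions and the amplitudes of the negative bubbles are free. When these bubbles are very concentrated, the positive one keeps the largest energy in this family above that of $\ell+1$ bubbles. When they overlap, the whole family lies below that level. A circle has zero $p$-capacity if $p\leq N-1$, so one can pass from the first situation to the second over an arbitrarily low barrier.

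The main point is to show that this barrier cannot be avoided. This is what a symmetry normally provides. We derive it instead from a mod $2$ intersection number in the space of unordered configurations of $\ell=2^j$ points. The resulting minimax level lies strictly between two consecutive multiples of the energy of $U$, so it cannot be accounted for by solutions of constant sign.

Several ingredients come from earlier work. Parametrizing sums of bubbles by atomic measures, and using that many bubbles of one sign attract each other, are ideas of Bahri and Coron \cite{bc}. The manifold of configurations in Lemma \ref{lem:tree} is a classical tool in the cohomology of configuration spaces \cite{h,bcclz}. The inequality behind Lemma \ref{lem:ring} is a form of hidden convexity \cite{bf}. Theorem \ref{thm:many} uses the monotonicity trick of Struwe and Jeanjean \cite{st,j}.

In Section \ref{sec:level} we construct the minimax level and estimate it. The two theorems are deduced in Section \ref{sec:existence}. The appendix contains two facts about Palais-Smale sequences.

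\section{The minimax level of a ring of bubbles}\label{sec:level}

From now on $N\geq3$ and $1<p\leq N-1$, and $I\subset(0,\infty)$ is a compact interval. We write $X:=D^{1,p}(\R^N)$, $\beta:=\frac{N-p}p$ and $\alpha:=\frac{N-p}{p-1}$. The solutions to \eqref{proba} are the critical points of the $\mathcal C^1$-functional
$$J_a(u):=\frac1pE(u)-\frac1{p^*}\int\left(a(u^+)^{p^*}+(u^-)^{p^*}\right),\qquad E(u):=\int H(\nabla u)^p.$$
For $z=(\xi,\lambda)\in\R^N\times(0,\infty)$ let $g_z(x):=\frac{x-\xi}\lambda$ and $U_z:=\lambda^{-\beta}U\circ g_z$. Then
\begin{equation}\label{eq:U}
U_z(x)\asymp\frac{\lambda^{\alpha-\beta}}{(\lambda+|x-\xi|)^{\alpha}},\qquad
|\nabla U_z(x)|\lesssim\frac{\lambda^{\alpha-\beta}}{(\lambda+|x-\xi|)^{\alpha+1}},
\end{equation}
and the second estimate is two-sided for $|x-\xi|\geq\lambda$. Set
$$m:=E(U)=\int U^{p^*},\qquad c:=\frac mN.$$
The sharp Sobolev inequality reads
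\begin{equation}\label{eq:sob}
E(v)\geq m^{1-p/p^*}\left(\int|v|^{p^*}\right)^{p/p^*},
\end{equation}
with equality only for the multiples of the functions $U_z$; see \cite{cnv}. By concentration-compactness \cite{li}, the following holds.
\begin{itemize}
\item[$(\mathbf C)$] If $v_k\geq0$, $E(v_k)\to m$ and $\int v_k^{p^*}\to m$, then $v_k-U_{z_k}\to0$ in $L^{p^*}$ for some sequence $(z_k)$.
\end{itemize}
By Harnack's inequality and \cite[Theorem 1.1]{cfr}, the nontrivial solutions to \eqref{proba} that do not change sign are the functions $-U_z$, with energy $c$, and the functions $\tau_aU_z$, with energy $c_a$. Here
$$\tau_a:=a^{-1/(p^*-p)},\qquad c_a:=a^{-\beta}c,\qquad m_a:=\int(\tau_aU)^{p^*}=a^{-N/p}m.$$

Let $\ell=2^j$ with $j\geq1$, and put $d_a:=c_a+\ell c$. Our first goal is to define a set of functions on which $J_a\geq d_a$.

Let $\mathcal M$ be the space of finite nonnegative measures on $\R^N\cup\{\infty\}$, with a metric that induces weak convergence. The measures $\sum_{i=1}^\ell m_i\delta_{x_i}$, with $m_i>0$ and distinct points $x_i\in\R^N$, form a manifold $\mathcal A\subset\mathcal M$ of dimension $\ell(N+1)$. We use the coordinates
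$$\Phi(\theta,y):=\left((1+y_1)\cos\theta,\,(1+y_1)\sin\theta,\,y_2,\dots,y_{N-1}\right),\qquad(\theta,y)\in\R\times\R^{N-1}.$$
Let $\mathcal L\subset\mathcal A$ consist of the measures carried by one of the circles $\Phi(\R\times\{y\})$, $y_1>-1$. This is a submanifold of dimension $2\ell+N-1$.

Given a unit vector $v_w\in\R^N$ for each word $w$ of length less than $j$ in the letters $\pm1$, set
$$P_e:=\sum_{i=1}^j4^{-i}e_i\,v_{(e_1,\dots,e_{i-1})},\qquad e\in\{\pm1\}^j.$$
These are $\ell$ distinct points in the ball of radius $\frac13$, on which $\Phi$ is a diffeomorphism. Let $\mathcal T$ be the set of all measures $m\sum_e\delta_{\Phi(P_e)}$ obtained in this way.

\begin{lemma}\label{lem:tree}
$\mathcal T$ is a compact submanifold of $\mathcal A$, without boundary, of codimension $2\ell+N-1$. It meets $\mathcal L$ at exactly one point, and the intersection is transversal.
\end{lemma}

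\begin{proof}
The two groups of points with $e_1=\pm1$ have diameter less than $\frac16$ and lie at distance at least $\frac13$ from each other. The same holds, after scaling, at each later step. So the set $\{P_e\}$ determines the binary tree, up to exchanging the two branches at some of the nodes. Moreover, $v_w$ is a fixed multiple of the difference between the mean values of the two branches at $w$. Hence $\mathcal T$ is an embedded copy of the quotient of $(\mathbb S^{N-1})^{\ell-1}$ by a free action of a finite group, and its codimension is $\ell(N+1)-(N-1)(\ell-1)=2\ell+N-1$.

The points $P_e$ have the same $y$-coordinate if and only if every $v_w$ is parallel to the $\theta$-axis. All these choices give the same measure, for which $y=0$. At this measure, the normal space to $\mathcal L$ is the space of variations $(\dot y_e)$ modulo constants. The tangent space to $\mathcal T$ consists of the variations $\dot v_w\in\{0\}\times\R^{N-1}$, and $(\dot v_w)\mapsto(\dot y_e)$ is an expansion in the Haar basis. It is an isomorphism onto the variations with mean zero.
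\end{proof}

We denote the point of intersection by $m\mu_*$. The measure $\mu_*$ has $\ell$ atoms of mass one on the circle $C:=\Phi(\R\times\{0\})$.

Next we assign a center and a scale to each $u\in X$ with $u^+\neq0$. Let $\pi$ be the probability measure proportional to $(u^+)^{p^*}dx$. There is a unique $z(u)=(\xi,\lambda)$ such that
$$\iint e^{-|x-x'|/\lambda}\,d\pi(x)\,d\pi(x')=k_0,\qquad\int\arctan\frac{x_i-\xi_i}\lambda\,d\pi(x)=0,\quad i=1,\dots,N,$$
where $k_0\in(0,1)$ is chosen so that $z(U)=(0,1)$. The map $u\mapsto z(u)$ is continuous with respect to convergence of $u^+$ in $L^{p^*}$, and it commutes with translations and dilations. In particular, $z(tU_z)=z$ for $t>0$. Let $\nu(u)\in\mathcal M$ be the image of $(u^-)^{p^*}dx$ under $g_{z(u)}$.

As $\mathcal A$ is a manifold and is locally closed in $\mathcal M$, there is a retraction $\rho$ of an open neighborhood of $\mathcal A$ onto $\mathcal A$. Fix $\varepsilon_0>0$ so small that the closed $\varepsilon_0$-neighborhood of $\mathcal T$ lies in the domain of $\rho$ and contains no measure supported on fewer than $\ell$ points. For $\varepsilon<\varepsilon_0$ consider the open set
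$$O_\varepsilon:=\{u\in X:u^+\neq0,\ \mathrm{dist}(\nu(u),\mathcal T)<\varepsilon\}.$$
If $u\in O_\varepsilon$, let $x_1,\dots,x_\ell$ be the atoms of $\rho(\nu(u))$ and let $V_1,\dots,V_\ell$ be their Voronoi cells in $\R^N$. For $\varepsilon_0$ small the cells have positive measure for $\nu(u)$, and
$$\Psi(u):=\left(\sum_{i=1}^\ell\nu(u)(V_i)\,\delta_{x_i},\ \int(u^+)^{p^*}\right)$$
defines a continuous map $\Psi:O_\varepsilon\to\mathcal A\times\R$. Note that, if $u_k\in O_\varepsilon$ and $\nu(u_k)\to\nu\in\mathcal A$, then the first component of $\Psi(u_k)$ tends to $\nu$. We define
$$Z_a:=\{u\in O_\varepsilon:\Psi(u)\in\mathcal T\times\{m_a\}\}.$$

\begin{lemma}\label{lem:lower}
There exist $\varepsilon\in(0,\varepsilon_0)$ and $\eta>0$ such that, for every $a\in I$,
\begin{enumerate}
\item[$(a)$] $J_a(u)\geq d_a$ for all $u\in Z_a$;
\item[$(b)$] the set $\{u\in Z_a:J_a(u)\leq d_a+\eta\}$ is closed in $X$.
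\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in Z_a$, then $\int(u^+)^{p^*}=m_a$ and $\int(u^-)^{p^*}=\ell m$, so
$$p\,(J_a(u)-d_a)=E(u)-am_a-\ell m.$$
We shall take $\eta\leq\varepsilon/p$. So it suffices to consider functions $u\in Z_a$ with $E(u)\leq am_a+\ell m+\varepsilon$. After a translation and a dilation, we may also assume that $z(u)=(0,1)$.

Fix $\sigma>0$ such that the atoms of each measure in $\mathcal T$ are more than $8\sigma$ apart. Let $A$ be the union of the annuli $\{\sigma<|x-x_i|<3\sigma\}$, and $A'$ the union of the annuli $\{\frac32\sigma<|x-x_i|<\frac52\sigma\}$. These sets stay in a fixed ball. Choose $b>0$ such that $\tau_aU\geq b$ on this ball for all $a\in I$.

We claim that, uniformly in $u$ and $a$,
\begin{equation}\label{eq:small}
\int_A\left((b-u)^+\right)^{p^*}\to0\quad\text{and}\quad\int_{\R^N\smallsetminus\bigcup_iB_\sigma(x_i)}(u^-)^{p^*}\to0\qquad\text{as }\varepsilon\to0.
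\end{equation}
Indeed, let $u_k$ be such functions, with $\varepsilon_k\to0$ and $a_k\to a$. After passing to a subsequence, $\nu(u_k)$ converges to a measure in $\mathcal T$, and so does $\rho(\nu(u_k))$. This gives the second statement. It also gives $u_k^-\to0$ in $L^{p^*}$ away from the limit atoms. Cutting $u_k^-$ off around each of them and using \eqref{eq:sob}, we get $\liminf E(u_k^-)\geq\ell m$. Hence $\limsup E(u_k^+)\leq am_a=\tau_a^pm$. By $(\mathbf C)$, and because $z(u_k)=(0,1)$, we have $u_k^+\to\tau_aU$ in $L^{p^*}$. The first statement follows.

$(a)$: Let $w$ minimize the functional
$$\mathcal E(w):=E(w)-\int(w^-)^{p^*}$$
over the set of $w\in X$ such that $w=u$ outside $A$ and $u\leq w\leq\max\{u,b\}$. A minimizer exists because $w^-\leq u^-$ on this closed convex set, so that the last integral is weakly continuous there.

Put $v:=(b-w)^+$. If $\varphi\in W^{1,p}_0(A)$ is nonnegative and bounded by a multiple of $v$, then $w+t\varphi$ is admissible for small $t>0$. Therefore,
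$$\int_AH(\nabla v)^{p-1}\nabla H(\nabla v)\cdot\nabla\varphi\leq\frac{p^*}p\int_A(w^-)^{p^*-1}\varphi\leq\frac{p^*}p\int_Av^{p^*-1}\varphi.$$
The test functions of Moser's iteration, $\zeta^pv\min\{v,M\}^s$ with $\zeta$ a cut-off function, are of this kind. Since $v\leq(b-u)^+$, the potential $v^{p^*-p}$ is small in $L^{N/p}(A)$ by \eqref{eq:small}. So a first step of the iteration bounds $v$ locally in $L^q$ for some $q>p^*$, and then the local estimate of \cite{se} gives $\sup_{A'}v\leq C\|v\|_{L^{p^*}(A)}$. We fix $\varepsilon$ so small that this is less than $b$, and that the second integral in \eqref{eq:small} is less than $m/2$.

Then $w>0$ in $A'$. Hence $w^-=v_0+v_1+\dots+v_\ell$, where the functions $v_i\in X$ have disjoint supports, $v_i$ is supported in $B_{2\sigma}(x_i)\subset V_i$ for $i\geq1$, and $v_0$ vanishes in these balls. As $w^-\leq u^-$, with equality in $B_\sigma(x_i)$, we have that
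$$\int v_0^{p^*}\leq\frac m2\qquad\text{and}\qquad\frac m2\leq\int v_i^{p^*}\leq m\quad\text{for }i\geq1.$$
So \eqref{eq:sob} yields $E(v_i)\geq\int v_i^{p^*}$ for all $i$. Since $w^+\geq u^+$, it also yields $E(w^+)\geq am_a$. Consequently,
\begin{equation}\label{eq:pieces}
E(u)-\ell m=\mathcal E(u)\geq\mathcal E(w)\geq am_a+\sum_{i=0}^\ell\left(E(v_i)-\int v_i^{p^*}\right)\geq am_a.
\end{equation}
This proves $(a)$.

$(b)$: Let $u_k\in Z_{a_k}$ satisfy $z(u_k)=(0,1)$ and $J_{a_k}(u_k)-d_{a_k}\to0$, and let $v_{i,k}$ be the corresponding pieces. From \eqref{eq:pieces} and \eqref{eq:sob} we obtain that $E(v_{i,k})\to m$ and $\int v_{i,k}^{p^*}\to m$ for $i\geq1$. The supports of these functions stay in a fixed ball. So $(\mathbf C)$ implies that, along a subsequence, $v_{i,k}^{p^*}dx\to m\delta_{y_i}$, and the points $y_i$ are distinct.

The measure $\nu(u_k)$ dominates $\sum_{i\geq1}v_{i,k}^{p^*}dx$ and has total mass $\ell m$. Hence $\nu(u_k)\to m\sum_i\delta_{y_i}\in\mathcal A$, and this limit lies in $\mathcal T$ because $u_k\in Z_{a_k}$. Thus, for $\eta$ small, the set in $(b)$ is contained in $O_{\varepsilon/2}$. Every point of its closure has $\int(u^+)^{p^*}=m_a$, so it belongs to $O_\varepsilon$, where $\Psi$ is continuous. This proves $(b)$.
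\end{proof}

We now construct the test functions, starting with their negative parts. Fix a smooth function $0\leq\chi\leq1$, supported in $B_1$ and equal to $1$ in $B_{1/2}$, and set $\kappa:=2+\frac1\alpha$. For $x\in C$, small $r>0$ and $s\in[0,1]$, let
$$\varphi_x^{r,s}:=\left(s+(1-s)\,\chi\left(\tfrac{\,\cdot\,-x}r\right)\right)U_{(x,r^\kappa)}.$$
To a measure $\mu=\sum_{i=1}^kt_i^{p^*}\delta_{x_i}$ on $C$ we associate the function
$$v_\mu^{r,s}:=\left(\int_C(\varphi^{r,s}_x)^{p^*}d\mu(x)\right)^{1/p^*}=\left(\sum_{i=1}^k\left(t_i\varphi^{r,s}_{x_i}\right)^{p^*}\right)^{1/p^*}.$$
The map $(u_1,\dots,u_k)\mapsto(\sum|u_i|^{p^*})^{1/p^*}$ is continuous from $X^k$ to $X$. So $v_\mu^{r,s}$ depends continuously on $(r,s,\mu)$ when the number of atoms is bounded, even if atoms merge or disappear. It is essential that the constants in the next lemma do not depend on $k$.

\begin{lemma}\label{lem:ring}
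There exist $c_1,C_1>0$ such that, for all small $r$, all $s\in[0,1]$ and every $\mu$ with $k$ atoms,
\begin{enumerate}
\item[$(a)$] $J_1(v_\mu^{r,s})\leq kc+C_1r^\alpha$, and $J_1(v^{r,1}_\mu)\leq kc$;
\item[$(b)$] $J_1(v_\mu^{r,s})\leq kc-c_1k+C_1r^{-\kappa}$.
\end{enumerate}
Moreover, if $k$ is bounded and $\mu(C)\to\infty$, then $J_1(v_\mu^{r,s})\to-\infty$ uniformly in $r$ and $s$.
\end{lemma}

\begin{proof}
Write $\lambda:=r^\kappa$, $u_i:=t_i\varphi_{x_i}^{r,s}$ and $v:=v_\mu^{r,s}$. Where $v>0$, the gradient of $v$ is the convex combination of the vectors $\frac v{u_i}\nabla u_i$ with weights $(u_i/v)^{p^*}$. As $H^p$ is convex,
$$H(\nabla v)^p\leq\sum_i(u_i/v)^{p^*-p}H(\nabla u_i)^p.$$
Since $\int v^{p^*}=\sum_i\int u_i^{p^*}$, we obtain
\begin{equation}\label{eq:discount}
J_1(v)\leq\sum_i\left(J_1(u_i)-D_i\right),\qquad D_i:=\frac1p\int\left(1-(u_i/v)^{p^*-p}\right)H(\nabla u_i)^p\geq0.
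\end{equation}
This gives the statement for $s=1$. By \eqref{eq:U}, cutting off the bubble changes $E$ and $\int|\cdot|^{p^*}$ by at most $C(\lambda/r)^\alpha=Cr^{\alpha+1}$. So
$$J_1(u_i)\leq m\left(\frac{t_i^p}p-\frac{t_i^{p^*}}{p^*}\right)+Cr^{\alpha+1}\left(t_i^p+t_i^{p^*}\right).$$
This proves the last assertion. It also shows that, for small $r$ and some constants $C_0,c_0>0$,
$$J_1(u_i)\leq c+C_0r^{\alpha+1}\quad\text{for all }t_i,\qquad J_1(u_i)\leq c-c_0\quad\text{if }t_i\notin[\tfrac12,2].$$

Now let $\lambda\leq d\leq r/8$, and suppose that $t_i,t_l\in[\frac12,2]$ and $|x_i-x_l|\leq d$ for some $l\neq i$. On the annulus $\{d<|x-x_i|<2d\}$ both cut-off functions equal $1$, and \eqref{eq:U} gives $u_l\gtrsim u_i$. Integrating over this annulus, we get
\begin{equation}\label{eq:gain}
D_i\geq c_2(\lambda/d)^\alpha,
\end{equation}
where $c_2>0$ is a constant. Divide $C$ into at most $7/d$ arcs of length at most $d$. In each arc, all atoms with $t_i\in[\frac12,2]$ satisfy \eqref{eq:gain}, unless there is only one.

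To prove $(a)$ we take $d=\vartheta r$, with $\vartheta\leq\frac18$ so small that $c_2\vartheta^{-\alpha}\geq C_0$. Then $J_1(u_i)-D_i\leq c$ for all but one atom in each arc, and \eqref{eq:discount} gives $J_1(v)\leq kc+7C_0\vartheta^{-1}r^\alpha$.

To prove $(b)$ we take $d=\lambda$. Then, for small $r$, all but one atom in each arc satisfy $J_1(u_i)-D_i\leq c-c_1$, where $c_1:=\min\{c_0,c_2/2\}$.
\end{proof}

The positive bubble will move along the axis of $C$. Let
$$\mathcal H:=\{(\xi,\lambda):\xi_1=\xi_2=0,\ \lambda>0\}\cong\R^{N-1},\qquad|z|:=|(\xi,\log\lambda)|.$$
To keep the bubble away from $C$ we multiply it by
$$h_r(x):=\min\left\{1,\ \frac{\log^+(\mathrm{dist}(x,C)/r)}{\log(1/\sqrt r)}\right\}.$$
This function vanishes on the support of every $v_\mu^{r,0}$, and equals $1$ where $\mathrm{dist}(x,C)\geq\sqrt r$. Since $p\leq N-1$,
$$\int|\nabla h_r|^p\leq C|\log r|^{-p}\int_r^{\sqrt r}t^{N-2-p}\,dt\to0\qquad\text{as }r\to0.$$
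This is the only place where we use the upper bound on $p$. By \eqref{eq:U}, the functions $U_z$ and $\nabla U_z$ are bounded near $C$ uniformly in $z\in\mathcal H$, and they tend to $0$ there as $|z|\to\infty$. Hence,
\begin{equation}\label{eq:hole}
h_rU_z-U_z\to0\ \text{ in }X\quad
\begin{cases}\text{as }r\to0,&\text{uniformly in }z\in\mathcal H,\\ \text{as }|z|\to\infty,&\text{uniformly for small }r.\end{cases}
\end{equation}
So there are $T>\max_I\tau_a$ and a function $\omega(r)\geq C_1r^\alpha$, with $\omega(r)\to0$ as $r\to0$, such that
\begin{equation}\label{eq:plus}
\sup_{t\geq0}J_a(th_rU_z)\leq c_a+\omega(r),\qquad J_a(Th_rU_z)\leq0,\qquad J_a(TU)\leq0,
\end{equation}
for all $a\in I$, all $z\in\mathcal H$ and all small $r$.

Given $L>\ell$, let $\mathcal P$ be the compact space of nonnegative measures on $C$ with at most $\ell$ atoms and with mass at most $L$. For $\mathbf y=(z,t,\mu)\in\mathcal H\times[0,T]\times\mathcal P$, set
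$$u^{r,s}(\mathbf y):=th_rU_z-v_\mu^{r,s},\qquad\Psi_0(\mathbf y):=\left(m\,(g_z)_*\mu,\ mt^{p^*}\right).$$
As $z$ runs through $\mathcal H$, the circle $g_z(C)$ runs through all the circles $\Phi(\R\times\{y\})$, $y_1>-1$. So, on the set where $0<t<T$ and $\mu$ has exactly $\ell$ atoms and mass less than $L$, the map $\Psi_0$ is a diffeomorphism onto an open subset of $\mathcal L\times\R$. By Lemma \ref{lem:tree}, it meets $\mathcal T\times\{m_a\}$ only at
$$\mathbf y_a:=((0,1),\tau_a,\mu_*),$$
and it does so transversally.

\begin{lemma}\label{lem:limits}
Let $\varepsilon$ be as in Lemma \ref{lem:lower}.
\begin{enumerate}
\item[$(a)$] If $r_k\to0$, $a_k\to a$ and $u^{r_k,0}(\mathbf y_k)\in Z_{a_k}$, then $\mathbf y_k\to\mathbf y_a$. Moreover, $\Psi\circ u^{r,0}\to\Psi_0$ as $r\to0$, uniformly on a neighborhood of $\{\mathbf y_a:a\in I\}$.
\item[$(b)$] Let $0<r_1<r_0$ be small. As $|z|\to\infty$,
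$$J_a(u^{r,s}(\mathbf y))=J_a(tU)+J_1(v_\mu^{r,s})+o(1),$$
uniformly in $r\in[r_1,r_0]$, $s$, $t$, $\mu$ and $a\in I$. If $|z|$ is large enough, then $u^{r,s}(\mathbf y)\notin Z_a$ for all these values of the parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: Write $\mathbf y_k=(z_k,t_k,\mu_k)$ and $u_k:=u^{r_k,0}(\mathbf y_k)$. Then $u_k^+=t_kh_{r_k}U_{z_k}$. By \eqref{eq:hole}, $t_k\to\tau_a$, and $g_{z(u_k)}\circ g_{z_k}^{-1}$ tends to the identity. The function $u_k^-$ is supported in a thin tube around $C$. If $|z_k|\to\infty$ along a subsequence, the images of this tube under $g_{z_k}$ shrink to one point of $\R^N\cup\{\infty\}$, along a further subsequence. This contradicts the choice of $\varepsilon_0$.

So we may assume that $z_k\to z$ and $\mu_k\to\mu$. Then $\nu(u_k)\to m(g_z)_*\mu$. This measure has $\ell$ atoms, by the choice of $\varepsilon_0$. It therefore lies in $\mathcal L\cap\mathcal T$, and $\mathbf y_k\to\mathbf y_a$. The same computation of the limit of $\nu$ proves the second assertion.

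$(b)$: Consider a sequence of parameters with $|z_k|\to\infty$, and let $u_k$ be the corresponding functions. We may assume that $t_k\to t$, $a_k\to a$ and $v_{\mu_k}^{r_k,s_k}\to v$ in $X$. By \eqref{eq:hole}, $u_k=tU_{z_k}-v+o(1)$ in $X$. The sequence $(U_{z_k})$ is bounded in $X$ and, along a subsequence, it tends to $0$ almost everywhere together with its gradient. Hence $E(u_k)\to E(tU)+E(v)$, while $u_k^+-tU_{z_k}\to0$ and $u_k^-\to v$ in $L^{p^*}$. This gives the expansion of the energy.

If $u_k\in Z_{a_k}$ for all $k$, then $t>0$, so $g_{z(u_k)}\circ g_{z_k}^{-1}$ tends to the identity. As $|z_k|\to\infty$, the images of $v^{p^*}dx$ under $g_{z_k}$ converge, along a subsequence, to a measure supported at one point. Again, this contradicts the choice of $\varepsilon_0$.
\end{proof}

\begin{theorem}\label{thm:level}
For each $\delta>0$ there exists $\ell_0$ with the following property. For every $\ell=2^j\geq\ell_0$ there are a compact metric space $K$, a closed subset $K_0$, a continuous map $\gamma:K\to X$ and $\eta>0$ such that the level
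$$c_\ell(a):=\inf\left\{\max_KJ_a\circ\Gamma:\ \Gamma\in\mathcal C^0(K,X),\ \Gamma=\gamma\text{ on }K_0\right\}$$
satisfies, for every $a\in I$,
$$\max_{K_0}J_a\circ\gamma\leq c_a+\ell c+\frac\eta2\qquad\text{and}\qquad c_a+\ell c+\eta\leq c_\ell(a)\leq c_a+\ell c+\delta.$$
\end{theorem}

\begin{proof}
We may assume that $\delta<\frac12\min\{c,c_a\}$ for all $a\in I$. The parameters are chosen in the following order.

First, we fix $r_0$ so small that Lemma \ref{lem:ring} and \eqref{eq:plus} hold, with $\omega(r)\leq\delta/4$, for $r\leq r_0$. We take $\ell_0$ with $c_1\ell_0\geq C_1r_0^{-\kappa}+c$, and $\ell=2^j\geq\ell_0$. Then we take $L>\ell$ such that $J_1(v_\mu^{r,s})\leq0$ whenever $\mu\in\mathcal P$ has mass $L$. Let $\varepsilon$ and $\eta\leq\delta$ be given by Lemma \ref{lem:lower}.

Next, we use Lemma \ref{lem:limits}$(a)$ to fix a closed ball $\mathcal Y'$, which contains all the points $\mathbf y_a$ in its interior, and a number $r_1<r_0$ with $\omega(r_1)\leq\eta/8$, such that for every $a\in I$:
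\begin{itemize}
\item[(i)] $u^{r_1,0}(\mathcal Y')\subset O_\varepsilon$, and $u^{r_1,0}(\mathbf y)\notin Z_a$ unless $\mathbf y$ is an interior point of $\mathcal Y'$;
\item[(ii)] $\Psi\circ u^{r_1,0}$ is homotopic to $\Psi_0$ on $\mathcal Y'$, through maps that keep $\partial\mathcal Y'$ away from $\mathcal T\times\{m_a\}$.
\end{itemize}
Finally, we fix $R$ so large that $|z|<R$ on $\mathcal Y'$, and that for $|z|\geq R$ the conclusions of Lemma \ref{lem:limits}$(b)$ hold with an error of at most $\eta/4$.

Let
$$\mathcal Y:=\{z\in\mathcal H:|z|\leq2R\}\times[0,T]\times\mathcal P.$$
Let $\mathcal Y_0$ be the set of points of $\mathcal Y$ at which $|z|=2R$, or $t\in\{0,T\}$, or $\mu(C)=L$, or $\mu$ has fewer than $\ell$ atoms. We define
\begin{gather*}
K:=\mathcal Y\times[r_1,r_0],\qquad K_0:=(\mathcal Y_0\times[r_1,r_0])\cup(\mathcal Y\times\{r_1,r_0\}),\\
\gamma(\mathbf y,r):=u^{r,s(z)}(\mathbf y),\qquad\text{where }\ s(z):=\left(|z|/R-1\right)^+.
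\end{gather*}
If $|z|\leq R$, the two terms of $\gamma(\mathbf y,r)$ have disjoint supports, so their energies add up. If $|z|\geq R$, we apply Lemma \ref{lem:limits}$(b)$. Then Lemma \ref{lem:ring} and \eqref{eq:plus} give the following bounds.
\begin{itemize}
\item $J_a\circ\gamma\leq d_a+\delta$ on $K$.
\item $J_a\circ\gamma\leq d_a+\eta/2$ if $r=r_1$.
\item $J_a\circ\gamma\leq d_a+\eta/4$ if $|z|=2R$, because then $s=1$.
\item $J_a\circ\gamma\leq d_a-\min\{c,c_a\}+\delta<d_a$ on the rest of $K_0$, and in particular if $r=r_0$.
\end{itemize}
Using Lemma \ref{lem:lower}$(a)$ and Lemma \ref{lem:limits}$(b)$, we also see that
\begin{equation}\label{eq:miss}
\gamma(\mathbf y,r)\notin Z_a\qquad\text{if }\ \mathbf y\in\mathcal Y_0\ \text{ or }\ r=r_0.
\end{equation}

It remains to show that $c_\ell(a)\geq d_a+\eta$. We use homology and cohomology with coefficients in $\mathbb Z_2$, and we set $n:=2\ell+N$. A measure in $\mathcal P$ is determined by finitely many of its Fourier coefficients, so $(\mathcal Y,\mathcal Y_0)$ is homeomorphic to a compact semialgebraic pair and can be triangulated. As $\mathcal Y\smallsetminus\mathcal Y_0$ is a manifold of dimension $n$, there is a fundamental class $[\mathcal Y]\in H_n(\mathcal Y,\mathcal Y_0)$.

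The compact submanifold $\mathcal T\times\{m_a\}$ has codimension $n$ in $\mathcal A\times\R$. Let $B:=\{u\in X:J_a(u)<d_a+\eta\}$. By Lemma \ref{lem:lower}$(b)$, the set $Z_a\cap B$ is closed in $B$. So, by excision, the pull-back under $\Psi$ of the Thom class of $\mathcal T\times\{m_a\}$ defines a class
$$\Theta\in H^n(B,B\smallsetminus Z_a).$$
The map $\gamma(\cdot,r_1)$ sends $(\mathcal Y,\mathcal Y_0)$ to $(B,B\smallsetminus Z_a)$. By (i) and the choice of $R$, it meets $Z_a$ only in the interior of $\mathcal Y'$. By (ii), the value of $\gamma(\cdot,r_1)^*\Theta$ on $[\mathcal Y]$ is the intersection number of $\Psi_0|_{\mathcal Y'}$ with $\mathcal T\times\{m_a\}$. Hence,
$$\left\langle\gamma(\cdot,r_1)^*\Theta,[\mathcal Y]\right\rangle=1.$$
If $c_\ell(a)<d_a+\eta$, there is a continuous map $\Gamma:K\to B$ with $\Gamma=\gamma$ on $K_0$. By \eqref{eq:miss}, it is a homotopy of maps of pairs between $\gamma(\cdot,r_1)$ and a map with values in $B\smallsetminus Z_a$. Then $\gamma(\cdot,r_1)^*\Theta=0$, which is a contradiction.
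\end{proof}

\section{Entire nodal solutions}\label{sec:existence}

We now derive the two theorems from Theorem \ref{thm:level}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:level} with $I=[\frac12,2]$ and $\delta=c/2$. By the minimax principle \cite[Theorem 2.8]{w}, $J_1$ has a Palais-Smale sequence at the level
$$c_\ell(1)\in\left((\ell+1)c,\ (\ell+2)c\right).$$
By Lemma \ref{lem:decomp}, this level is the sum of the energies of finitely many nontrivial solutions to \eqref{prob}. Every nontrivial solution of constant sign has energy $c$, and $c_\ell(1)$ is not an integer multiple of $c$. So one of these solutions changes sign. Its energy is less than $(\ell+2)c$.

A linear change of variables turns \eqref{prob} into a problem of the same kind, and preserves ratios of energies. By John's ellipsoid theorem, we may thus assume that $|x|\leq H(x)\leq\sqrt N|x|$. The constants in \eqref{eq:U}, in Lemma \ref{lem:ring} and in \eqref{eq:plus} then depend only on $N$ and $p$. So the same is true of $r_0$ and $\ell_0$, and we may take for $\ell$ the smallest power of $2$ that is at least $\ell_0$.
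\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
It suffices to consider $a$ in a compact interval $I\subset(0,\infty)$. Let $\delta_k\to0$, choose $\ell_k$ according to Theorem \ref{thm:level}, and set $f_k(a):=c_{\ell_k}(a)-\ell_kc$. Then
\begin{equation}\label{eq:fk}
c_a<f_k(a)\leq c_a+\delta_k\qquad\text{for all }a\in I.
\end{equation}
The functional $J_a$ is nonincreasing in $a$, and the minimax class does not depend on $a$. So $f_k$ is nonincreasing. Note that $\frac d{da}c_a=-m_a/p^*$. For $a_1<a_2$ in $I$, Fatou's lemma gives
$$\int_{a_1}^{a_2}\liminf_{k\to\infty}(-f_k')\leq\lim_{k\to\infty}\left(f_k(a_1)-f_k(a_2)\right)=\int_{a_1}^{a_2}\frac{m_a}{p^*}\,da.$$
Therefore, for almost every $a$ in the interior of $I$, all the functions $f_k$ are differentiable at $a$ and
$$\liminf_{k\to\infty}\left(-p^*f_k'(a)\right)\leq m_a.$$
We fix such an $a$, with $c_a/c\notin\mathbb N$, and we pass to a subsequence along which this lower limit is attained.

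By Lemmas \ref{lem:trick} and \ref{lem:decomp}, for each $k$ there are finitely many nontrivial solutions $w_{k,i}$ to \eqref{proba} such that
\begin{equation}\label{eq:sums}
\sum_iJ_a(w_{k,i})=\ell_kc+f_k(a),\qquad\sum_i\int(w_{k,i}^+)^{p^*}\leq m_a+o(1).
\end{equation}
If $w$ solves \eqref{proba} and $w^+\neq0$, then $E(w^+)=a\int(w^+)^{p^*}$. So \eqref{eq:sob} gives $\int(w^+)^{p^*}\geq m_a$. Equality forces $w^+=\tau_aU_z$, so the inequality is strict if $w$ changes sign.

It follows that, for $k$ large, at most one of the solutions $w_{k,i}$ has a nontrivial positive part. Each of the others has energy $c$. If there were no such solution, \eqref{eq:sums} would give $f_k(a)\in c\mathbb Z$. If there were one and it were positive, we would get $f_k(a)-c_a\in c\mathbb Z$. Both possibilities contradict \eqref{eq:fk} for $k$ large. So exactly one of the solutions, say $u_k$, changes sign, and
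$$m_a<\int(u_k^+)^{p^*}\leq m_a+o(1).$$
A subsequence of $(u_k)$ has the required properties.
\end{proof}

By $(\mathbf C)$, the positive parts of these solutions converge in $L^{p^*}$ to $\tau_aU$, after suitable translations and dilations.

\appendix

\section{Appendix}

We prove here the two lemmas on Palais-Smale sequences that were used in Section \ref{sec:existence}. Both follow from standard arguments.

\begin{lemma}\label{lem:decomp}
Let $(u_k)$ be a sequence in $X$ such that $J_a(u_k)\to d>0$ and $J_a'(u_k)\to0$. Then there are nontrivial solutions $w_1,\dots,w_q$ to \eqref{proba} such that, after passing to a subsequence,
$$d=\sum_{i=1}^qJ_a(w_i)\qquad\text{and}\qquad\int(u_k^+)^{p^*}\to\sum_{i=1}^q\int(w_i^+)^{p^*}.$$
\end{lemma}

\begin{proof}
Since $\frac1NE(u_k)=J_a(u_k)-\frac1{p^*}J_a'(u_k)u_k$, the sequence is bounded in $X$. For $z=(\xi,\lambda)$, write $G_zw:=\lambda^{-\beta}w\circ g_z$. Solimini's profile decomposition \cite{so} provides a subsequence, at most countably many functions $w_i\in X\smallsetminus\{0\}$, and mutually diverging sequences $(z_k^i)_k$, such that
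$$G_{z_k^i}^{-1}u_k\rightharpoonup w_i\ \text{ in }X,\qquad u_k-\sum_iG_{z_k^i}w_i\to0\ \text{ in }L^{p^*},$$
and $\sum_i\int|w_i|^{p^*}<\infty$.

Each $v_k:=G^{-1}_{z_k^i}u_k$ is again a Palais-Smale sequence. Thus $-\Delta_p^Hv_k$ is the sum of a term that is bounded in $L^1_{\mathrm{loc}}$ and a term that tends to $0$ in $X'$. As $H^p$ is strictly convex, the theorem of Boccardo and Murat \cite{bm} gives $\nabla v_k\to\nabla w_i$ almost everywhere, along a subsequence. So $w_i$ solves \eqref{proba}. By \eqref{eq:sob}, the $L^{p^*}$-norms of the nontrivial solutions are bounded away from $0$, so there are only finitely many $w_i$.

Since the sequences $(z_k^i)_k$ diverge from each other, $\int(u_k^\pm)^{p^*}\to\sum_i\int(w_i^\pm)^{p^*}$. Finally,
$$Nd=\lim_{k\to\infty}N\left(J_a(u_k)-\tfrac1pJ_a'(u_k)u_k\right)=\lim_{k\to\infty}\int\left(a(u_k^+)^{p^*}+(u_k^-)^{p^*}\right)=N\sum_iJ_a(w_i),$$
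as claimed.
\end{proof}

\begin{lemma}\label{lem:trick}
Let $c_\ell$ be as in Theorem \ref{thm:level}, and assume that it is differentiable at an interior point $a$ of $I$. Then $J_a$ has a Palais-Smale sequence $(u_k)$ at the level $c_\ell(a)$ such that
$$\limsup_{k\to\infty}\int(u_k^+)^{p^*}\leq-p^*c_\ell'(a).$$
\end{lemma}

\begin{proof}
Set $d:=c_\ell(a)$ and $M:=(-p^*c_\ell'(a))^{1/p^*}$. If the statement is false, there is $\vartheta\in(0,\eta/2)$ such that $\|J_a'(u)\|\geq\vartheta$ whenever $|J_a(u)-d|\leq\vartheta$ and $\|u^+\|_{L^{p^*}}\leq M+\vartheta$.

The function $u\mapsto\|u^+\|_{L^{p^*}}$ is Lipschitz continuous on $X$. So the deformation lemma \cite[Lemma 2.3]{w} gives $\vartheta'>0$ and a continuous map $D:X\to X$ such that $J_a\circ D\leq J_a$, $Du=u$ if $J_a(u)\leq d-\vartheta$, and
$$J_a(Du)\leq d-\vartheta'\qquad\text{if }\ J_a(u)\leq d+\vartheta'\ \text{ and }\ \|u^+\|_{L^{p^*}}\leq M+\vartheta/2.$$

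Let $a_k\uparrow a$, and choose admissible maps $\Gamma_k$ with $\max_KJ_{a_k}\circ\Gamma_k\leq c_\ell(a_k)+(a-a_k)^2$. As $J_a\leq J_{a_k}$, we have that $\max_KJ_a\circ\Gamma_k\leq d+o(1)$. If $u\in\Gamma_k(K)$ and $J_a(u)\geq d-(a-a_k)^2$, then
$$\frac1{p^*}\int(u^+)^{p^*}=\frac{J_{a_k}(u)-J_a(u)}{a-a_k}\leq\frac{c_\ell(a_k)-c_\ell(a)}{a-a_k}+2(a-a_k)=-c_\ell'(a)+o(1).$$
Hence $\max_KJ_a\circ D\circ\Gamma_k<d$ for $k$ large. On the other hand, $D\circ\Gamma_k=\gamma$ on $K_0$, because $J_a\circ\gamma\leq d-\eta/2$ there. This contradicts the definition of $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acg} C.A. Antonini, G. Ciraolo, M. Gatti: On the anisotropic critical $p$-Laplace equation: classification, decomposition, and stability results. arXiv:2604.13758.

\bibitem{bc} A. Bahri, J.-M. Coron: On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain. Comm. Pure Appl. Math. 41 (1988), 253--294.

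\bibitem{bcclz} P.V.M. Blagojevi\'c, F.R. Cohen, M.C. Crabb, W. L\"uck, G.M. Ziegler: Equivariant cohomology of configuration spaces mod 2. Lecture Notes in Math. 2282, Springer, 2021.

\bibitem{bm} L. Boccardo, F. Murat: Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. Nonlinear Anal. 19 (1992), 581--597.

\bibitem{bf} L. Brasco, G. Franzina: Convexity properties of Dirichlet integrals and Picone-type inequalities. Kodai Math. J. 37 (2014), 769--799.

\bibitem{cgs} L. Caffarelli, B. Gidas, J. Spruck: Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth. Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{ch} E. Chernysh: Entire nodal solutions with prescribed symmetry to Caffarelli-Kohn-Nirenberg equations. arXiv:2511.11543.

\bibitem{cfr} G. Ciraolo, A. Figalli, A. Roncoroni: Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones. Geom. Funct. Anal. 30 (2020), 770--803.

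\bibitem{c} M. Clapp: Entire nodal solutions to the pure critical exponent problem arising from concentration. J. Differential Equations 261 (2016), 3042--3060.

\bibitem{cl} M. Clapp, L. Lopez Rios: Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian. J. Differential Equations 265 (2018), 891--905.

\bibitem{cv} M. Clapp, V.A. Vicente-Ben\'itez: Entire solutions to a quasilinear purely critical competitive system. Preprint.

\bibitem{cnv} D. Cordero-Erausquin, B. Nazaret, C. Villani: A mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg inequalities. Adv. Math. 182 (2004), 307--332.

\bibitem{dmms} L. Damascelli, S. Merch\'an, L. Montoro, B. Sciunzi: Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$. Adv. Math. 265 (2014), 313--335.

\bibitem{dmpp} M. del Pino, M. Musso, F. Pacard, A. Pistoia: Large energy entire solutions for the Yamabe equation. J. Differential Equations 251 (2011), 2568--2597.

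\bibitem{di} W. Ding: On a conformally invariant elliptic equation on $\R^n$. Comm. Math. Phys. 107 (1986), 331--335.

\bibitem{h} N.H.V. Hung: The mod 2 equivariant cohomology algebras of configuration spaces. Pacific J. Math. 143 (1990), 251--286.

\bibitem{j} L. Jeanjean: On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$. Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

\bibitem{li} P.-L. Lions: The concentration-compactness principle in the calculus of variations. The limit case, I. Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{mm} M. Medina, M. Musso: Doubling nodal solutions to the Yamabe equation in $\R^n$ with maximal rank. arXiv:2001.03548.

\bibitem{mmw} M. Medina, M. Musso, J. Wei: Desingularization of Clifford torus and nonradial solutions to the Yamabe problem with maximal rank. arXiv:1712.00326.

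\bibitem{me} C. Mercuri: Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation II: the degenerate elliptic case and higher dimensions. arXiv:2611.06694.

\bibitem{s} B. Sciunzi: Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$. Adv. Math. 291 (2016), 12--23.

\bibitem{se} J. Serrin: Local behavior of solutions of quasi-linear equations. Acta Math. 111 (1964), 247--302.

\bibitem{so} S. Solimini: A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 319--337.

\bibitem{st} M. Struwe: The existence of surfaces of constant mean curvature with free boundaries. Acta Math. 160 (1988), 19--64.

\bibitem{v} J. V\'etois: A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations. J. Differential Equations 260 (2016), 149--161.

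\bibitem{w} M. Willem: Minimax theorems. Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
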